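\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Distributionally Robust Optimal Auction Design in Open Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller offers a good in an open market: bidders may use false names, and she cannot rule out bidders beyond those she has modeled. She knows only that the private values of $n$ bidders are drawn from some distribution in a given convex set. We prove that for \emph{every} such set, a second-price auction whose random reserve price depends only on the second-highest bid has the best possible revenue guarantee. The comparison is with all mechanisms with bounded subsidies, and with all mechanisms whatsoever if the seller allows a vanishing probability that her model fails. No independence, symmetry or regularity is assumed, and the worst case has a common prior. We also give a formula for the guarantee. When the seller knows only means, or a common marginal distribution, the reserve price can be drawn in advance. In particular, the auction of Che (2019) is optimal without his restriction to competitive mechanisms. With several goods, additive values and unknown dependence across goods, separate auctions are optimal.
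\end{abstract}

\section{Introduction}

Optimal auction theory recommends a familiar auction only in special cases. When values are independent but asymmetric or irregular, the optimal mechanism of \citet{myerson} handicaps some bidders and holds lotteries among others. When values are correlated, the mechanism of \citet{cremer} has bidders bet on each other's reports. In practice, sellers in all of these situations use English and second-price auctions.

Can a concern for robustness explain this choice? A large literature has tried to show that it can, but the explanations have needed special assumptions. Some restrict the distribution, through independence, regularity or a particular form of ambiguity. Others restrict the seller, usually by forbidding her to sell to a bidder who does not have the highest value. The ``competitive'' mechanisms of \citet{che} are an example of the second kind.

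We show that both kinds of assumption can be dropped when the seller is also uncertain about who is bidding. She believes that the market contains $n$ bidders whose joint value distribution lies in a convex set $\F$. The set may consist of a single correlated prior, of all distributions with given moments, or of anything in between. She does not know what the bidders know about each other. The market is \emph{open}: other bidders may be present, and since she cannot verify identities, any bidder may open several accounts. Online and blockchain auctions often have these features.

Our main result is that, for every $\F$, the best revenue guarantee is obtained by a second-price auction with an \emph{adaptive} reserve price, one whose distribution depends on the second-highest bid. The auction can be run as an English auction followed by a final offer to the last bidder. Bidding one's value from a single account is a dominant strategy. No mechanism guarantees more, even if it uses side bets or elicits the prior, and even if the seller selects the equilibrium. The optimal guarantee is the infimum of $\E[Y]$ over all distributions in $\F$ and all random variables $Y$ such that
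\[
Y\ge v^{(2)}\qquad\text{and}\qquad p\,\Prob(v^{(1)}\ge p\mid Y)\le Y\quad\text{for every price }p,
\]
where $v^{(1)}$ and $v^{(2)}$ are the two highest values.

Two further results follow the same lines. If the seller knows only the means, which may be asymmetric, or has any convex information about a typical bidder's marginal distribution, then an ordinary random reserve price is optimal. If she sells several goods to additive bidders and has information only good by good, then separate auctions are optimal.

The worst case consists of one leading bidder and many bidders with lower values. The number of low bidders of each kind equals $k$ with probability proportional to $1/k$. By posing as one more of them, the leader captures about a $1/k$ share of whatever they are offered. Because the harmonic series diverges, the seller cannot afford to deter this unless she sells them almost nothing. The restriction that earlier papers impose on the seller thus emerges as a property of equilibrium. Nature also adds decoy bidders, so that losing bids reveal almost nothing about the leader beyond $Y$.

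The openness of the market is essential. With a verified list of bidders our conclusion is false, as \citet{myerson} and \citet{cremer} show, and we make no claim about that problem. Our worst cases also contain very many bidders, so the results concern a seller who is unwilling to rely on a bound on participation.

The papers closest to ours are \citet{che}, \citet{chungely}, \citet{carrollsegal} and \citet{pan}.

\citet{che} finds the optimal random reserve price under mean constraints and proves that it is optimal among competitive mechanisms. \citet{kocyigit}, \citet{heli} and \citet{zhang} obtain related results among dominant-strategy mechanisms that sell only to a highest bidder. The last two assume a known marginal distribution satisfying regularity conditions, and Zhang covers all dominant-strategy mechanisms when there are two bidders. \citet{bachrach} prove optimality among all mechanisms, with a fixed set of bidders, when the seller knows the expected highest or second-highest value. We allow any convex ambiguity set. Our condition on $Y$ is modeled on Che's ``L''-shaped worst case, in which $Y$ is constant and the highest value has the equal-revenue distribution familiar from robust monopoly pricing \citep{carrasco}.

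\citet{chungely} give a maxmin foundation for dominant strategies when the prior is regular and beliefs need not come from a common prior. \citet{yamashita} treats common priors under further conditions. \citet{carrollsegal} show that unknown resale opportunities justify a Vickrey auction with reserve prices when values are independent and regular. Their idea that a high bidder can capture what is offered to low bidders also underlies our argument, with false names in place of resale. We know of no earlier foundation that applies to every prior. English auctions with a final offer appear in \citet{bulow}, \citet{lopomo} and \citet{ronen}.

False-name bidding was analyzed by \citet{yokoo}, and by \citet{zeng} with independent values and a random number of bidders. \citet{pan} prove that the second-price auction is the only symmetric dominant-strategy mechanism that always sells the good and is immune to false names ex post. They also show that this characterization fails when immunity is required only in the Bayesian sense. The harmonic telescoping sum in our Lemma~\ref{lem:crowd} appears, in ex post form, in their Lemma~1. We build the harmonic weights into a common prior, which makes the argument apply to every Bayes-Nash equilibrium of every mechanism. Finally, our result for several goods is a many-bidder counterpart of the separation theorem of \citet{carroll}, and its proof uses that theorem.

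Section~\ref{sec:model} sets out the model. Section~\ref{sec:auction} constructs the auction and computes its guarantee. Section~\ref{sec:all} proves that no mechanism does better, and Section~\ref{sec:conclusion} concludes. Longer proofs are in the Appendix.

\section{Model}\label{sec:model}

A seller has one good, which is worthless to her. Bidders are risk neutral, have quasilinear utility, and know their own values, which lie in $[0,1]$. Fix $n\ge2$ and a nonempty convex set $\F$ of probability distributions on $[0,1]^n$. Convexity means that nature may randomize over the distributions the seller considers possible. We write $v^{(1)}\ge v^{(2)}$ for the two largest entries of a vector $v$.

\paragraph{Environments.}
An \emph{environment} consists of a finite set of potential bidders and a common prior over which of them are present, their values, and their signals. Each bidder who is present observes his signal, which includes his value. For $\delta\ge0$, the environment is \emph{$\delta$-admissible} if one can define, jointly with it, a random vector $v$ with distribution in $\F$ such that, with probability at least $1-\delta$, there are $n$ distinct present bidders with values $v_1,\dots,v_n$. It is \emph{admissible} if this holds with $\delta=0$.

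\paragraph{Mechanisms.}
The seller deals with accounts. A \emph{mechanism} consists of a message space $A$ and, for each number $k\ge1$ of accounts, an allocation rule $x^k:A^k\to[0,1]^k$ with $\sum_j x^k_j\le1$ and a transfer rule $t^k:A^k\to\mathbb{R}^k$. Accounts carry no verifiable identity, so permuting the messages permutes the outcomes.\footnote{A rule that treats accounts differently takes this form once they are numbered in random order. Randomization by the seller is absorbed in $x^k$ and $t^k$. All spaces are standard Borel and all maps are measurable.} Messages are otherwise unrestricted. They may contain names, beliefs, or reports about who else is present.

A bidder's action is a finite list of messages, one for each account that he opens. He receives the total allocation of his accounts and pays their total transfer. The empty list gives him zero. A mechanism has \emph{subsidies at most $B$} if $\sum_j\max\{-t^k_j(a),0\}\le B$ for all $k$ and $a$. It has \emph{bounded subsidies} if this holds for some finite $B$.

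\paragraph{Revenue guarantees.}
A mechanism and an environment define a Bayesian game. An \emph{equilibrium} is a Bayes-Nash equilibrium of this game, possibly mixed or asymmetric, in which each bidder's payment is integrable. We credit a mechanism with the supremum of its expected revenue over equilibria, or with zero if there is none. Its \emph{revenue guarantee} is the infimum of this quantity over admissible environments. Letting the seller select the equilibrium only strengthens our upper bound. Section~\ref{sec:adaptive} shows that the lower bound does not depend on it.

\section{Robustly Optimal Reserve Prices}\label{sec:auction}

\subsection{Second-price auctions with an adaptive reserve price}\label{sec:adaptive}

Let $(G_y)_{y\in[0,1]}$ be a family of price distributions, with $G_y$ supported on $[y,1]$. Each account submits a bid in $[0,1]$. The seller selects one of the highest bids uniformly at random and sets $y$ equal to the highest remaining bid, or to zero if there is none. She draws $p\sim G_y$ and sells to the selected account at price $p$ if its bid is at least $p$. We call this an \emph{adaptive-reserve auction} if
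\begin{equation}\label{eq:U}
U(z,y):=\int (z-p)^+\,dG_y(p)\quad\text{is nonincreasing in $y$ for every $z$.}
\end{equation}
The second-price auction with a random reserve price $r$ is the case $p=\max\{r,y\}$.

\begin{lem}\label{lem:dominant}
In an adaptive-reserve auction, bidding one's value from a single account is a dominant strategy.
\end{lem}

\begin{proof}
Let $z$ be the bidder's value and let $h$ be the highest bid of the others, or zero if there is none. The truthful bid earns $U(z,h)$, which is zero if $z\le h$. Consider any other list of bids. If none of them is selected, the bidder earns zero. If one is selected, then $y\ge h$, and he earns at most $U(z,y)\le U(z,h)$.
\end{proof}

A small perturbation removes any concern about equilibrium selection. With probability $\epsilon$, run instead a second-price auction with a uniform reserve price. In that auction, if nobody else bids, a list whose two highest bids are $b_1$ and $b_2$ earns $zb_1-b_1^2/2-b_2^2/2$, where missing bids count as zero. Every undominated list in the perturbed auction therefore has $b_1=z$ and $b_2=0$. So, up to $\epsilon$, the guarantees below hold for all undominated strategies.

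We next describe the revenues that these auctions can secure. Let $T=\{(z,y):0\le y\le z\le1\}$. A \emph{revenue floor} is a Borel function $L:T\to[0,1]$, nondecreasing in both arguments, such that
\begin{equation}\label{eq:floor}
L(1,y)+\int_y^1\frac{L(s,y)}{s^2}\,ds\le1\qquad\text{for all }y\in[0,1].
\end{equation}

\begin{lem}\label{lem:floor}
For every revenue floor $L$ there is an adaptive-reserve auction whose expected revenue is at least $L(z,y)$ whenever the two highest bids are $z\ge y$.
\end{lem}

\begin{proof}
See Appendix~\ref{app:floor}.
\end{proof}

Condition \eqref{eq:floor} says that, for fixed $y$, a menu of lotteries can collect $L(z,y)$ from each type $z$ of a single buyer. To remove the gain from false bids, the seller lets the highest bidder choose from the menus of all $y'\ge y$. Since $L$ is monotone, he still pays at least $L(z,y)$. Monotonicity also ensures that additional bidders cannot push revenue below the floor.

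\subsection{An example with two bidders}\label{sec:example}

Suppose the seller knows that the values are $(\frac12,0)$ with probability $\frac13$ and $(1,\frac34)$ with probability $\frac23$. If nobody else could bid, she would infer the high value from the low bid and extract the full surplus of $\frac56$. That mechanism is fragile. If a third bidder with value $\frac34$ and a fourth with value $\frac45$ arrive in the first state, she asks for a price of $1$ and sells nothing. A reserve price chosen in advance is safe from entry, but earns at most $\frac23$.

Consider instead the following rule. If $y\le\frac12$, the price is $\frac12$. If $y>\frac12$, the price is $y$ with probability $1/(2y)$ and $1$ otherwise. Condition \eqref{eq:U} holds. Expected revenue is zero when the highest bid is below $\frac12$. Otherwise it is $\frac12$, except that it rises to $\frac32-\frac1{2y}$ when the highest bid is $1$ and $y>\frac12$. This function is monotone, so the auction guarantees
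\[
\tfrac13\cdot\tfrac12+\tfrac23\cdot\tfrac56=\tfrac{13}{18}>\tfrac23 .
\]

To see what limits the seller, let nature announce a number $Y$. In the second state $Y=\frac34$. In the first state $Y=\frac34$ with probability $\frac23$, and $Y=\frac12$ otherwise. Then $Y\ge v^{(2)}$ and $\Prob(v^{(1)}=1\mid Y=\frac34)=\frac34$. Given $Y$, no price offered to the highest bidder earns more than $Y$, and $\E[Y]=\frac{13}{18}$. Theorem~\ref{thm:upper} will turn this observation into a proof that the auction is optimal.

\subsection{Optimal reserve price for an arbitrary ambiguity set}

A \emph{covering price} for a distribution $F$ is a random variable $Y\in[0,1]$, defined jointly with $v\sim F$, such that almost surely
\begin{equation}\label{eq:cover}
Y\ge v^{(2)}\qquad\text{and}\qquad p\,\Prob(v^{(1)}\ge p\mid Y)\le Y\quad\text{for all }p\in[0,1].
\end{equation}
The constant $1$ is always a covering price. By iterated expectations, rounding a covering price up to a grid in $[0,1]$ gives another one. Define
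\begin{equation}\label{eq:R}
R^*(\F):=\inf\bigl\{\E[Y]:\ Y\text{ is a covering price for some }F\in\F\bigr\}.
\end{equation}

\begin{thm}\label{thm:lower}
There is a revenue floor $L^*$ with $\E_F[L^*(v^{(1)},v^{(2)})]\ge R^*(\F)$ for every $F\in\F$. Under truthful bidding, the corresponding adaptive-reserve auction earns at least $R^*(\F)-\delta$ in every $\delta$-admissible environment, for every $\delta\ge0$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\subsection{Optimal reserve price under marginal constraints}

Adapting the reserve price helped in Section~\ref{sec:example} because the seller knew how the two highest values move together. Under the usual forms of ambiguity she has no such knowledge. Let
\[
\Psi(G,F):=\int\E_F\bigl[\max\{r,v^{(2)}\}\,1_{\{v^{(1)}\ge r\}}\bigr]\,dG(r)
\]
be the revenue of the second-price auction with reserve price $r\sim G$. Additional bidders can only raise this revenue, so the auction guarantees $\inf_{F\in\F}\Psi(G,F)$.

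\begin{thm}\label{thm:marginal}
Suppose that $\F$ is one of the following sets.
\begin{enumerate}
\item[(a)] All distributions whose marginals lie in a given convex set $\mathcal{D}$, or all distributions whose average marginal lies in $\mathcal{D}$.
\item[(b)] All distributions with given means $m_1,\dots,m_n\in(0,1)$.
\item[(c)] All distributions satisfying a family of constraints $\E[f_1(v^{(1)})+f_2(v^{(2)})]\ge c$, with $f_1$ and $f_2$ nondecreasing.
\end{enumerate}
Then $\max_G\inf_{F\in\F}\Psi(G,F)=R^*(\F)$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:marginal}.
\end{proof}

Case (a) covers any collection of common moment or quantile constraints, as well as an exactly known marginal. In the last case the guarantee solves a one-dimensional problem.

\begin{cor}\label{cor:marginal}
If $\F$ consists of all distributions whose marginals equal $\mu$, then
\[
R^*(\F)=\inf\Bigl\{\E[Y]:\ (n-1)\Prob(Y\ge p)+\E\min\{1,Y/p\}\ge n\mu([p,1])\text{ for all }p\in(0,1]\Bigr\},
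\]
where $Y$ ranges over random variables in $[0,1]$.
\end{cor}

\begin{proof}
See Appendix~\ref{app:marginal}.
\end{proof}

\begin{cor}\label{cor:che}
In case (b), let $\alpha\in(0,1)$ solve $\sum_i(m_i-\alpha)^+=\alpha\ln(1/\alpha)$, and let $k$ be the number of means above $\alpha$. Then $R^*(\F)=\alpha$, and this guarantee is obtained by the reserve price distribution
\[
G^*(p)=\frac{k-1+\ln\max\{1,p/\alpha\}}{k-1-\ln\alpha}.
\]
\end{cor}

\begin{proof}
Theorem 1 of \citet{che} shows that $\Psi(G^*,F)\ge\alpha$ for all $F\in\F$, so $R^*(\F)\ge\alpha$ by Theorem~\ref{thm:marginal}. His worst-case distribution lies in $\F$ and has $v^{(2)}\le\alpha$ and $\Prob(v^{(1)}\ge p)=\alpha/p$ for $p\in[\alpha,1]$. Hence $Y\equiv\alpha$ is a covering price for it.
\end{proof}

\section{Optimality among All Mechanisms}\label{sec:all}

\subsection{A leader and a crowd}

The upper bound rests on the following \emph{crowd environment}. One bidder, the leader, is always present, and his value $z$ has a finitely supported distribution. Let $\Pi=\max_p p\,\Prob(z\ge p)$ be the monopoly revenue from him. There are also $m$ pools, each with $N$ potential bidders. Every member of pool $\theta$ has the commonly known value $w_\theta$.

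The number $c_\theta$ of members of pool $\theta$ who are present has the distribution
\begin{equation}\label{eq:harmonic}
\Prob(c_\theta=0)=\lambda,\qquad \Prob(c_\theta=k)=\frac{1-\lambda}{kH_N}\quad(k=1,\dots,N),
\end{equation}
where $\lambda\in[0,1)$ and $H_N=\sum_{k=1}^N1/k$. Given $c_\theta$, the present members form a uniformly random subset of the pool. The pools are independent of each other and of $z$. The leader observes $z$ and who is present. Every other bidder observes only that he is present.

\begin{lem}\label{lem:crowd}
Suppose that $z\ge w_\theta+\gamma$ for all $\theta$ and all $z$ in the support, where $\gamma>0$. If $\lambda>0$, consider any mechanism and put $\kappa=1/\lambda$. If $\lambda=0$, consider any mechanism with subsidies at most $B$ and put $\kappa=1+B$. Then every equilibrium has expected revenue at most
\[
\Pi+\frac{m\kappa}{\gamma H_N}.
\]
\end{lem}

\begin{proof}
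Fix an equilibrium. We may assume that its expected revenue is nonnegative. Fix a pool $\theta$, and let $q_\theta$ and $s_\theta$ be the total allocation and total payment of its members. Let $u_k$ be the leader's expected payoff given $c_\theta=k$, and let
\[
\Delta_k:=\E[zq_\theta-s_\theta\mid c_\theta=k].
\]
The leader observes $c_\theta$ and can stay out, so $u_k\ge0$.

Suppose that $c_\theta=k-1$ has positive probability, where $1\le k\le N$. In that event the leader can deviate as follows. He picks an absent member $j$ of the pool uniformly at random. He then submits both the list that he would have submitted had $j$ been present and a list drawn from $j$'s equilibrium strategy. The other bidders do not observe who is present, so the messages are distributed exactly as in equilibrium given $c_\theta=k$. Moreover, $j$ is a uniformly random one of the $k$ members who appear to be present. The leader receives $j$'s allocation and makes $j$'s payment in addition to his own. Therefore
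\begin{equation}\label{eq:telescope}
u_{k-1}\ge u_k+\frac{\Delta_k}{k}.
\end{equation}

If $\lambda>0$, summing \eqref{eq:telescope} gives $\sum_{k=1}^N\Delta_k/k\le u_0$. Total surplus is at most $1$, while revenue and the other bidders' payoffs are nonnegative in expectation. So the leader's expected payoff is at most $1$, and $u_0\le1/\lambda$.

If $\lambda=0$, summing from $k=2$ gives $\sum_{k=1}^N\Delta_k/k\le\Delta_1+u_1$. The right side is the conditional expectation of $z$ times the combined allocation of the leader and the pool, less their combined payment. It is therefore at most $1+B$.

In both cases, \eqref{eq:harmonic} gives
\begin{equation}\label{eq:pool}
\E[zq_\theta-s_\theta]\le\kappa/H_N .
\end{equation}
Members of the pool can stay out, so $\E[s_\theta]\le w_\theta\E[q_\theta]$. Together with \eqref{eq:pool}, this implies $\gamma\E[q_\theta]\le\kappa/H_N$. Hence $\E[s_\theta]\le\E[q_\theta]\le\kappa/(\gamma H_N)$.

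It remains to bound the leader's payment. Condition on the set of present bidders. The leader's value keeps its original distribution and is independent of the other messages. Each type can imitate any other type or stay out, so his expected allocation and payment form an incentive compatible and individually rational mechanism for a single buyer. Such a mechanism earns at most the monopoly revenue $\Pi$. Adding the payments of the $m$ pools completes the proof.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:upper}
Let $\F$ be any nonempty convex set of distributions on $[0,1]^n$, and let $\epsilon>0$.
\begin{enumerate}
\item[(a)] For every $B$ there is an admissible environment in which every equilibrium of every mechanism with subsidies at most $B$ earns at most $R^*(\F)+\epsilon$.
\item[(b)] There is an $\epsilon$-admissible environment in which every equilibrium of every mechanism earns at most $R^*(\F)+\epsilon$.
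\end{enumerate}
Consequently the auction of Theorem~\ref{thm:lower} has the optimal revenue guarantee, $R^*(\F)$, among all mechanisms with bounded subsidies. If guarantees are taken over $\delta$-admissible environments and $\delta\downarrow0$, it is optimal among all mechanisms.
\end{thm}

\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

The environments do not depend on the mechanism, so the bound would hold even if the seller were told the environment. The theorem also shows that the auctions of Theorem~\ref{thm:marginal} and Corollary~\ref{cor:che} are optimal.

The proof has to embed an arbitrary correlated distribution in a crowd environment. The difficulty is that the low values may reveal the highest value. Nature therefore announces a covering price $Y$ together with a long list of value profiles drawn given $Y$, only one of which is real. She supplies a pool for every low value on the list. The low bidders then know no more about the leader than the list reveals, and the monopoly revenue from the list is at most about $Y$.

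\subsection{Several goods}

Suppose now that there are $d$ goods and that bidders have additive values in $[0,1]^d$. A mechanism allocates at most one unit of each good and may bundle goods in any way. For each good $g$ the seller has a nonempty convex set $\F_g$ of distributions on $[0,1]^n$. She knows nothing about how the markets for different goods are related, including which bidders they share.

Accordingly, an environment is $\delta$-admissible if there are random vectors $v^g$, with distributions in $\F_g$, for which the following holds with probability at least $1-\delta$: for each $g$, some $n$ distinct present bidders have the values $v^g_1,\dots,v^g_n$ for good $g$.

\begin{thm}\label{thm:goods}
Suppose each good is sold by its own auction from Theorem~\ref{thm:lower}. Then truthful bidding is dominant and earns at least $\sum_gR^*(\F_g)-d\delta$ in every $\delta$-admissible environment. Parts (a) and (b) of Theorem~\ref{thm:upper} hold with $\sum_gR^*(\F_g)$ in place of $R^*(\F)$. Separate auctions are therefore optimal in both senses of that theorem.
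\end{thm}

\begin{proof}
See Appendix~\ref{app:goods}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A seller who cannot verify who is bidding loses nothing, in the worst case, by running an English auction with a final offer. This holds whatever she knows about the distribution of values. Her knowledge affects only the final offer, and under mean or common marginal constraints that offer reduces to an ordinary random reserve price.

Two questions remain. The error in Lemma~\ref{lem:crowd} falls only logarithmically in the size of the pools, and we do not know how much a seller gains from a moderate bound on participation. The lemma also uses additivity, since the leader must value whatever his false account wins. It does not cover the sale of several units to bidders who each want one.

\appendix
\section{Proofs}

We write $R^*$ for $R^*(\F)$ and let $\Gamma_K=\{1/K,2/K,\dots,1\}$. For $s\in[0,1]$, let $\lceil s\rceil$ be the smallest point of $\Gamma_K$ that is at least $s$.

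We use the following case of the minimax theorem of \citet{fan}. Let $P$ be a compact convex subset of a Hausdorff topological vector space, and let $Q$ be convex. If $f:P\times Q\to\mathbb{R}$ is affine in each argument and upper semicontinuous in the first, then $\max_P\inf_Qf=\inf_Q\max_Pf$.

\subsection{Proof of Lemma \ref{lem:floor}}\label{app:floor}

\begin{proof}
Define $u(z,y)=z\int_y^zL(s,y)s^{-2}\,ds$ for $z\ge y$, and $u(z,y)=0$ for $z<y$. The function $u(\cdot,y)$ is continuous. On $(y,1]$ it is locally absolutely continuous, and its derivative is almost everywhere
\[
X(z)=\frac{L(z,y)}{z}+\int_y^z\frac{L(s,y)}{s^2}\,ds .
\]
For $z'>z$, monotonicity of $L$ gives
\[
X(z')-X(z)\ge L(z,y)\Bigl(\frac1{z'}-\frac1z+\int_z^{z'}\frac{ds}{s^2}\Bigr)=0 .
\]
Also $X\ge0$, and $X(1)\le1$ by \eqref{eq:floor}. Hence $u(\cdot,y)$ is convex, nondecreasing, $1$-Lipschitz, and zero on $[0,y]$. The function
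\[
U(z,y):=\sup_{y'\in[y,1]}u(z,y')
\]
has the same four properties in $z$ and is nonincreasing in $y$. In particular, it is Borel.

Let $G_y(p)$ be the right derivative of $U(\cdot,y)$ at $p<1$, and let $G_y(1)=1$. Then $G_y$ is a distribution function supported on $[y,1]$, and $U(z,y)=\int(z-p)^+dG_y(p)$. So $(G_y)$ defines an adaptive-reserve auction. Its expected revenue at $(z,y)\in T$ is $zG_y(z)-U(z,y)$. We compare this with $L(z,y)$ in three cases.

\textbf{Case (1):} $0<z<1$. Here $U(z,y)/z=\sup_{y'\in[y,z]}\int_{y'}^zL(s,y')s^{-2}\,ds$. For $s\ge z$ and $y'\in[y,z]$ we have $L(s,y')\ge L(z,y)$. Therefore, for $z'>z$,
\[
\frac{U(z',y)}{z'}\ge\frac{U(z,y)}{z}+L(z,y)\Bigl(\frac1z-\frac1{z'}\Bigr).
\]
Taking right derivatives at $z'=z$ gives $zG_y(z)-U(z,y)\ge L(z,y)$.

\textbf{Case (2):} $z=1$. By \eqref{eq:floor}, $1-u(1,y')\ge L(1,y')\ge L(1,y)$ for every $y'\ge y$. Hence $1-U(1,y)\ge L(1,y)$.

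\textbf{Case (3):} $z=0$. The integral in \eqref{eq:floor} is finite at $y=0$, which forces $L(0,0)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

\begin{proof}
We solve a game on a grid and then pass to the limit.

\paragraph{A game on a grid.}
Let $T_K=T\cap\Gamma_K^2$. For each $y\in\Gamma_K$, the seller chooses a lottery $\pi_y$ over the prices in $\Gamma_K\cap[y,1]$. Put $\tau(z,y)=\sum_{p\le z}p\,\pi_y(p)$. Nature chooses the law of a pair $(Z,Y)\in T_K$ that can be defined jointly with some $v\sim F\in\F$ so that $Z\ge v^{(1)}$ and $Y\ge v^{(2)}$. These laws form a convex set because $\F$ is convex. The seller's payoff is $\E[\tau(Z,Y)]$.

Against a given law, the seller's best payoff is $\E[r(Y)]$, where
\[
r(y)=\max_{p\in\Gamma_K,\ p\ge y}p\,\Prob(Z\ge p\mid Y=y)\in[y,1].
\]
We have $r(Y)\ge Y\ge v^{(2)}$. We also have $p\,\Prob(v^{(1)}\ge p\mid Y)\le r(Y)$ for every $p\in[0,1]$. This is immediate for $p\le Y$, and for $p>Y$ it holds because $v^{(1)}\ge p$ implies $Z\ge\lceil p\rceil$. Conditioning on $r(Y)$ shows that $r(Y)$ is a covering price, so $\E[r(Y)]\ge R^*$.

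By the minimax theorem, the seller has a strategy that earns at least $R^*$ against every choice of nature. Fix it, and define on $T$
\[
L_K(z,y)=\min\{\tau(z',y'):(z',y')\in T_K,\ z'\ge z,\ y'\ge y\}.
\]
This function is nondecreasing and takes values in $[0,1]$. Nature can draw $v\sim F$ and let $(Z,Y)$ attain the minimum at $(v^{(1)},v^{(2)})$. Therefore
\begin{equation}\label{eq:LK1}
\E_F[L_K(v^{(1)},v^{(2)})]\ge R^*\qquad\text{for all }F\in\F.
\end{equation}
Next, $L_K(z,y)\le\tau(\lceil z\rceil,\lceil y\rceil)=\sum_p\pi_{\lceil y\rceil}(p)\,p\,1_{\{z>p-1/K\}}$ for $z\ge y>0$. Integrating gives
\begin{equation}\label{eq:LK2}
L_K(1,y)+\int_y^1\frac{L_K(s,y)}{s^2}\,ds\le\sum_p\pi_{\lceil y\rceil}(p)\frac{p}{\max\{y,p-1/K\}}\le1+\frac1{Ky}.
\end{equation}

\paragraph{The limit.}
Pass to a subsequence along which $L_K$ converges at every rational point of $T$. Define
\[
L^*(z,y)=\inf\bigl\{\lim_KL_K(z',y'):(z',y')\in T\cap\mathbb{Q}^2,\ z'\ge z,\ y'\ge y\bigr\}.
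\]
This function is Borel and nondecreasing. It equals $\lim_KL_K$ at rational points and is at least $\limsup_KL_K$ everywhere. By \eqref{eq:LK1} and the reverse Fatou lemma, $\E_F[L^*(v^{(1)},v^{(2)})]\ge R^*$ for all $F\in\F$.

For rational $y>0$, the monotone functions $L_K(\cdot,y)$ converge to $L^*(\cdot,y)$ at every rational point of $[y,1]$, and hence almost everywhere. So \eqref{eq:LK2} yields \eqref{eq:floor} at such $y$. For any other $y$, and any rational $y'\in(y,1]$, monotonicity gives
\[
L^*(1,y)+\int_{y'}^1\frac{L^*(s,y)}{s^2}\,ds\le L^*(1,y')+\int_{y'}^1\frac{L^*(s,y')}{s^2}\,ds\le1 .
\]
Letting $y'\downarrow y$ shows that $L^*$ is a revenue floor.

\paragraph{The guarantee.}
Take the auction that Lemma~\ref{lem:floor} associates with $L^*$. Whenever bidders with values $v_1,\dots,v_n$ are present, the two highest truthful bids are at least $v^{(1)}$ and $v^{(2)}$, so expected revenue is at least $L^*(v^{(1)},v^{(2)})$. Otherwise revenue is nonnegative. Since $L^*\le1$, the auction earns at least $R^*-\delta$ in a $\delta$-admissible environment.
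\end{proof}

\subsection{Proof of Theorem \ref{thm:marginal} and Corollary \ref{cor:marginal}}\label{app:marginal}

\begin{proof}[Proof of Theorem \ref{thm:marginal}]
The revenue from a deterministic reserve price $r$ is
\[
\Psi(r,F)=r\,\Prob(v^{(1)}\ge r)+\E[(v^{(2)}-r)^+].
\]
It is upper semicontinuous in $r$, so $\Psi(G,F)$ is weakly upper semicontinuous in $G$. By the minimax theorem, it suffices to prove that $\inf_{F\in\F}\max_r\Psi(r,F)=R^*$.

Let $Y$ be a covering price for $F$, and condition on $Y$. If $r\le Y$, the payment is at most $Y$. If $r>Y$, the expected payment is $r\,\Prob(v^{(1)}\ge r\mid Y)\le Y$. So $\Psi(r,F)\le\E[Y]$, and hence $\inf_F\max_r\Psi(r,F)\le R^*$.

For the reverse inequality, fix $F\in\F$ and let $R=\max_r\Psi(r,F)$. We must show that $R^*\le R$. Since $\E[v^{(2)}]\le R\le1$, there is $a\in[0,1]$ such that $Y:=\max\{v^{(2)},a\}$ has mean $R$. Let $Z=\min\{1,Y/\xi\}$, where $\xi$ is independent and uniform on $(0,1)$. Then $Z\ge Y$, and $\Prob(Z\ge p\mid Y)=\min\{1,Y/p\}$ for $p\in(0,1]$. For $p\le a$ we have $\Prob(Z\ge p)=1$. For $p\in(a,1]$,
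\[
p\,\Prob(Z\ge p)=\E\min\{Y,p\}=R-\E[(v^{(2)}-p)^+]\ge p\,\Prob(v^{(1)}\ge p).
\]
Thus $Z$ and $Y$ first-order stochastically dominate $v^{(1)}$ and $v^{(2)}$, respectively.

Let $\hat v$ be the profile in which one bidder $I$, chosen independently of $(Y,Z)$, has value $Z$ and all others have value $Y$. Then $Y$ is a covering price for every random vector $v'\le\hat v$, because $v'^{(2)}\le Y$ and $v'^{(1)}\le Z$. It remains to find such a $v'$ with distribution in $\F$.

\textbf{Case (a).} Let $I$ be uniform, and let $\bar\mu\in\mathcal{D}$ be the average marginal of $F$. The law $\bar\mu$ is also the average of the laws of the order statistics of $v$. Hence each $\hat v_i$ stochastically dominates $\bar\mu$. A quantile coupling in each coordinate gives $v'_i\le\hat v_i$ with law $\bar\mu$.

\textbf{Case (b).} Let $S=\{i:m_i>\E[Y]\}$. If $S$ is nonempty, then
\[
\sum_{i\in S}(m_i-\E[Y])\le\E[v^{(1)}]+(|S|-1)\E[v^{(2)}]-|S|\,\E[Y]\le\E[Z]-\E[Y].
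\]
So the law of $I$ can be chosen to make $\E[\hat v_i]=\E[Y]+\Prob(I=i)\,\E[Z-Y]$ at least $m_i$ for every $i$. If $S$ is empty, any law of $I$ does this. Take $v'_i=\hat v_i\,m_i/\E[\hat v_i]$.

\textbf{Case (c).} Take $v'=\hat v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:marginal}]
Given $Y$, form $Z$ and $\hat v$ as above, with $I$ uniform. The constraint in the corollary says exactly that each $\hat v_i$ stochastically dominates $\mu$. If it holds, the coupling in case (a) gives $R^*\le\E[Y]$. Conversely, for each $F\in\F$ the preceding proof constructs a $Y$ that satisfies the constraint and has mean $\max_r\Psi(r,F)$. The infimum of these means is $R^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{app:upper}

\begin{proof}
Assume $\epsilon<1$ and fix an integer $K\ge6/\epsilon$. By \eqref{eq:R} and rounding, there are $F\in\F$ and a covering price $Y\in\Gamma_K$ for $F$ with $\E[Y]\le R^*+2/K$.

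\paragraph{Separating the leader from the others.}
Define a number $Z$ and a vector $w\in[0,1]^n$ as functions of $(v,Y)$.
\begin{itemize}
\item If $v^{(1)}>Y$, let $Z=v^{(1)}$, and let $w$ be $v$ with its largest entry replaced by zero.
\item If $v^{(1)}\le Y$, let $Z=\min\{1,Y+1/K\}$, and let $w=v$.
\end{itemize}
In both cases every entry of $w$ is at most $Y$, and the list $(Z,w)$ contains the entries of $v$. Moreover $Z>Y$ if $Y<1$, and $Z=1$ if $Y=1$. For $p>Y+1/K$, the events $Z\ge p$ and $v^{(1)}\ge p$ coincide. So \eqref{eq:cover} gives
\begin{equation}\label{eq:Z}
p\,\Prob(Z\ge p\mid Y)\le Y+1/K\qquad\text{for all }p\in[0,1].
\end{equation}

\paragraph{The environment.}
Nature draws $Y$. She then draws $J=K^4$ independent profiles $v^1,\dots,v^J$ from the conditional law of $v$ given $Y$, with associated pairs $(Z^j,w^j)$. All bidders observe $\omega=(Y,v^1,\dots,v^J)$.

Given $\omega$, the environment is a crowd environment. The leader's value is $Z^{j^*}$, where $j^*$ is uniform on $\{1,\dots,J\}$ and independent of $\omega$. There are $m=nJ$ pools, one for each entry of each $w^j$, and that entry is the value of the pool's members. We take $\lambda=0$ for part (a) and $\lambda=\epsilon/n$ for part (b). The pool size $N$ is chosen below.

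The vector $v^{j^*}$ has law $F$. Bidders with these values are present whenever the $n$ pools of $w^{j^*}$ are nonempty, which has probability at least $1-n\lambda$. So the environment is admissible in part (a) and $\epsilon$-admissible in part (b).

\paragraph{Monopoly revenue from the leader.}
Let $S_\omega(p)$ be the fraction of indices $j$ with $Z^j\ge p$, and let $\Pi(\omega)=\max_pp\,S_\omega(p)$. Rounding a price down to $\Gamma_K\cup\{0\}$ loses at most $1/K$. So by \eqref{eq:Z},
\[
\Pi(\omega)\le Y+\frac2K+\sum_{p\in\Gamma_K}\bigl|S_\omega(p)-\Prob(Z\ge p\mid Y)\bigr|.
\]
Given $Y$, each $S_\omega(p)$ is an average of $J$ independent indicators with mean $\Prob(Z\ge p\mid Y)$. Each term of the sum therefore has expectation at most $1/\sqrt J=1/K^2$. Hence
\begin{equation}\label{eq:Pi}
\E[\Pi(\omega)]\le\E[Y]+3/K\le R^*+5/K .
\end{equation}

\paragraph{The revenue bound.}
Take a mechanism allowed by the relevant part of the theorem, and take any equilibrium. Let $\mathcal{R}(\omega)$ be its expected revenue given $\omega$. The proof of Lemma~\ref{lem:crowd} uses finitely many deviations. Each has integrable payoffs and can be carried out on any measurable set of $\omega$, so none is profitable given $\omega$, for almost every $\omega$. In particular $\mathcal{R}(\omega)\le1$, because bidders can stay out.

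If $Y=1$, then $\Pi(\omega)=1\ge\mathcal{R}(\omega)$. If $Y<1$, the lemma applies with $\gamma(\omega)=\min_jZ^j-Y>0$. Therefore
\[
\E[\mathcal{R}(\omega)]\le\E[\Pi(\omega)]+\E\Bigl[1_{\{Y<1\}}\min\Bigl\{1,\frac{m\kappa}{\gamma(\omega)H_N}\Bigr\}\Bigr],
\]
where $\kappa=1+B$ in part (a) and $\kappa=n/\epsilon$ in part (b). The last term depends on neither the mechanism nor the equilibrium. By dominated convergence, it tends to zero as $N\to\infty$. Choose $N$ to make it at most $1/K$. Then \eqref{eq:Pi} bounds revenue by $R^*+6/K\le R^*+\epsilon$.

This proves (a) and (b). The optimality statements follow from these bounds, Lemma~\ref{lem:dominant} and Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:goods}}\label{app:goods}

We use the separation theorem of \citet{carroll} in the following form. Given finitely supported distributions of a single additive buyer's values for several goods, there is a joint distribution with these marginals under which no incentive compatible and individually rational mechanism earns more than the sum of the separate monopoly revenues.

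\begin{proof}
Dominance and the lower bound follow from Lemma~\ref{lem:dominant} and Theorem~\ref{thm:lower}, applied to each good.

For the upper bound, assume $\epsilon<1$ and take $K\ge6d/\epsilon$. Independently for each good $g$, construct $\omega_g$, $Y_g$ and the pairs $(Z^{g,j},w^{g,j})$ as in Appendix~\ref{app:upper}, and let $\Pi_g$ be the resulting monopoly revenue. All bidders observe $\omega=(\omega_1,\dots,\omega_d)$. For each entry of each $w^{g,j}$, create a pool whose members have that value for good $g$ and value zero for the other goods. There are $m=dnJ$ pools. Take $\lambda=0$ in part (a) and $\lambda=\epsilon/(dn)$ in part (b).

There is a single leader, whose value for good $g$ is $z_g=Z^{g,j_g}$. Given $\omega$, each index $j_g$ is uniform. Let $D=\{g:Y_g<1\}$, so that $z_g=1$ for $g\notin D$. Couple the indices so that the values $(z_g)_{g\in D}$ have a joint distribution provided by Carroll's theorem.\footnote{The couplings with this property form a nonempty set that depends semialgebraically on the finitely many numbers $Z^{g,j}$. One can therefore be chosen as a Borel function of $\omega$.} The admissibility claims follow as before.

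Fix an equilibrium and condition on $\omega$. Revenue is at most $d$. If $D$ is empty, this equals $\sum_g\Pi_g$. Otherwise let $\gamma=\min_{g\in D,\,j}(Z^{g,j}-Y_g)>0$, and assume that conditional revenue is nonnegative. Write $q_\theta\in[0,1]^d$ for the allocation of pool $\theta$ and $w_\theta$ for its value vector.

Values are additive, so \eqref{eq:telescope} holds with the inner product $z\cdot q_\theta$ in place of $zq_\theta$. Total surplus is at most $d$, so \eqref{eq:pool} holds with $\kappa=d+B$ in part (a) and $\kappa=d/\lambda$ in part (b). The vector $z-w_\theta$ is nonnegative, and its coordinates in $D$ are at least $\gamma$. Since $\E[s_\theta]\le\E[w_\theta\cdot q_\theta]$, it follows that $\sum_{g\in D}\E[q_{\theta g}]\le\kappa/(\gamma H_N)$. Hence
\[
\E[s_\theta]\le\frac{\kappa}{\gamma H_N}+\sum_{g\notin D}\E[q_{\theta g}].
\]

Let $x$ and $t$ be the leader's allocation and payment, and condition also on who is present. In expectation, the allocation $(x_g)_{g\in D}$ and the net payment $t-\sum_{g\notin D}x_g$ form an incentive compatible and individually rational mechanism for the goods in $D$. By the choice of coupling,
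\[
\E[t]\le\sum_{g\in D}\Pi_g+\sum_{g\notin D}\E[x_g].
\]

At most one unit of each good is allocated, and $\Pi_g=1$ for $g\notin D$. Adding the payments shows that revenue given $\omega$ is at most
\[
\sum_g\Pi_g+\min\Bigl\{d,\frac{m\kappa}{\gamma H_N}\Bigr\}.
\]
Take expectations and apply \eqref{eq:Pi} to each good. By dominated convergence, we can choose $N$, independently of the mechanism and the equilibrium, so that the last term contributes at most $d/K$. Revenue is then at most $\sum_gR^*(\F_g)+6d/K\le\sum_gR^*(\F_g)+\epsilon$.
\end{proof}

\end{document}
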